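# Existence and stability of chaotic chimera states in multivariable coupled Rössler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown chimera states in identical Rössler oscillators coupled all-to-all through two variables. We prove that these equations have permanent chimera states on an open set of parameters that does not depend on the network size $N$. Any group containing up to a fixed fraction of the oscillators can be made chaotic while all the others synchronize exponentially. The number of positive Lyapunov exponents is at least proportional to the size of the group. For almost every initial condition in an open trapping region, all but an arbitrarily small prescribed fraction of the group stay mutually desynchronized. The mechanism is a Lorenz attractor that the mean field creates in a single oscillator. This attractor is absent from the uncoupled system, so the Master Stability Function (MSF) of the uncoupled attractors does not describe it.

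**A simulation cannot tell a chimera from a long transient, or from a state that slowly breaks into a few clusters. Here both possibilities are excluded by proof for the ordinary Rössler oscillator with linear diffusive coupling. A synchronized majority runs near a limit cycle and drives every oscillator periodically. For suitable couplings, a driven oscillator can either lock to the drive or move on a robustly chaotic attractor. Both options survive the feedback of the chaotic minority, with estimates that are uniform in $N$.**

## I. Introduction

A chimera is a state in which identical oscillators split into a coherent and an incoherent group [1,2]. In finite networks such states can be chaotic transients [3], so their permanence needs an argument. Under global coupling they have been observed in maps [4] and have been explained by multistability of a unit in the mean field [5–7]. Khatun and Jafri [8] coupled Rössler oscillators through $y$ and $z$ and observed that the two couplings shift the effective parameters of a unit. They located chimeras numerically for $N=100$, and proposed to recognize them by opposite signs of the MSF [9] on coexisting attractors.

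Rigorous constructions have mostly used systems designed for the purpose. Weak chimeras were obtained for phase oscillators with suitable coupling functions [10,11]. Sélley and Tanzi [12] gave examples for coupled maps in the thermodynamic limit. The stability of the coherent cluster has been analyzed through transverse exponents [13,14], with the chaotic examples checked numerically. Nijholt et al. [15] proved that a suitably chosen diffusive coupling matrix can create chaos. We know of no proof that the network of Ref. [8] has a chimera state at any parameter value.

We give such a proof, for every sufficiently large finite $N$. We keep the equations of Ref. [8] but work at different parameter values, near a Hopf bifurcation and with repulsive coupling in $z$. Three ideas are borrowed.

- The Shimizu–Morioka system is a normal form near multipliers $(-1,-1,1)$ [16,17].
- That system has a Lorenz attractor [18], whose area expansion survives periodic perturbation [19]. Reference [18] is our only computer-assisted input.
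- Volumes of sets of orbits can be bounded by topological pressure [20,21].

Section II states the result and finds the Lorenz attractor in a driven oscillator. Section III treats arbitrarily many weakly interacting copies of this attractor. Section IV computes the MSF and completes the proof, and Sec. V discusses its scope.

## II. The Rössler oscillator driven by the mean field

The network is

$$
\begin{aligned}
\dot x_i&=-y_i-z_i,\\
\dot y_i&=x_i+ay_i+\varepsilon_1\Big(\tfrac1{N-1}\sum_{j\ne i}y_j-y_i\Big),\\
\dot z_i&=b+z_i(x_i-c)+\varepsilon_2\Big(\tfrac1{N-1}\sum_{j\ne i}z_j-z_i\Big).
\end{aligned}\tag{1}
$$

Equivalently, $\dot{\mathbf x}_i=F(\mathbf x_i)+K(\bar{\mathbf x}-\mathbf x_i)$, where $F$ is the Rössler field, $\bar{\mathbf x}$ is the mean of all oscillators, and $K=\frac N{N-1}\operatorname{diag}(0,\varepsilon_1,\varepsilon_2)$. The *conditional exponent* $\lambda_i$ of oscillator $i$ is the upper exponential growth rate of the fundamental matrix of

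$$\dot{\mathbf e}=[DF(\mathbf x_i(t))-K]\,\mathbf e. \tag{2}$$

This is the linearized equation for the difference between oscillator $i$ and a second oscillator placed next to it.

**Theorem.** *Let $a_0\in[2/3,1)$ and $\vartheta\in(0,1)$. Every neighborhood of*

$$(a,b,c,\varepsilon_1,\varepsilon_2)=(a_0,\ 1/a_0,\ a_0+1/a_0,\ a_0,\ -1/a_0)$$

*contains a nonempty open set $\mathcal O$ for which there are constants $p_0,\gamma_0,\delta_0>0$ with the following property. Take any parameters in $\mathcal O$, any $N$, and any $I\subset\{1,\dots,N\}$ with $1\le n=|I|\le p_0N$. Then Eq. (1) has a nonempty bounded open trapping region $\mathcal U_I\subset\mathbb R^{3N}$ in which:*

*(i) $z_j>1/2$ for $j\notin I$, and $z_i<-1/2$ for $i\in I$.*

*(ii) On every orbit, $|\mathbf x_j-\mathbf x_l|=O(e^{-\gamma_0t})$ and $\lambda_j\le-\gamma_0$ for all $j,l\notin I$. These oscillators circulate near a stable limit cycle of the uncoupled system.*

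*(iii) On every orbit, $\lambda_i\ge\gamma_0$ for all $i\in I$. Every ergodic invariant measure has at least $\gamma_0n$ positive Lyapunov exponents.*

*(iv) For Lebesgue almost every initial condition and every family $\mathcal M$ of disjoint pairs in $I$,*

$$\limsup_{t\to\infty}\frac1t\int_0^t\#\big\{\{i,j\}\in\mathcal M:\ |\mathbf x_i-\mathbf x_j|\le\delta_0\big\}\,dt'\le\vartheta n .$$

Part (iv) excludes a collapse into a few clusters. An asymptotically synchronized cluster of size $m\ge2$ contains at least $m/3$ disjoint pairs. Hence at most $3\vartheta n$ members of $I$ synchronize with any other oscillator, and none does if $n<1/\vartheta$. Averaging (iv) over all families of $\lfloor n/2\rfloor$ pairs shows that a pair chosen at random is $\delta_0$-close for at most a fraction $3\vartheta$ of the time.

By (i), different sets $I$ give disjoint trapping regions. The number of coexisting chimeras is therefore exponential in $N$.

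### A. The limit cycle

Fix $a=a_0$ and $c=a+1/a$, and put $k=1/a-a\in(0,5/6]$. For a periodic function of a phase $\varphi$, we write $\langle f\rangle$ for its mean, $\tilde f=f-\langle f\rangle$, and $\hat f$ for its coefficient of $e^{i\varphi}$. In this section a prime on a function of $\varphi$ means $d/d\varphi$.

**Lemma 1.** *For small $\eta$ there are smooth $b=1/a+O(\eta^2)$ and $\Omega=1+O(\eta^2)$ such that the uncoupled oscillator has a periodic solution $\Gamma=(X,Y,Z)(\varphi)$, $\varphi=\Omega t$, with*

$$\Gamma=(a,-1,1)+\eta\big[(i-a,\,1,\,ia)e^{i\varphi}+\text{c.c.}\big]+O(\eta^2).$$

*Its nontrivial Floquet exponents are $-k+O(\eta)$ and $2\eta^2\operatorname{Re}c_1+O(\eta^3)$, where $2\operatorname{Re}c_1<-4a/3$.*

*Proof.* The equilibria are $(az_0,-z_0,z_0)$ with $b=z_0(c-az_0)$. At $z_0=1$ we have $b=1/a$ and $db/dz_0=k\neq0$. Let $(u,v,w)$ be the deviation from equilibrium, $D=d/dt$, and $\Pi(s)=s^2-as+1$. Then $u=(D-a)v$, $w=-\Pi(D)v$, and

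$$L(D)v=(D-a)v\cdot\Pi(D)v,\qquad L(s)=(s+c-az_0)\Pi(s)+z_0(s-a).$$

At $z_0=1$, $L(s)=(s^2+1)(s+k)$. The root $i$ moves with $z_0$ at velocity $-(1+a^2+ia)/(2(k+i))$, which has nonzero real part.

Insert $v=v_0+(Ve^{it}+v_2e^{2it}+\text{c.c.})$. The quadratic terms give

$$v_0=-\frac{2a}{k}|V|^2,\qquad v_2=-\frac{a(1+ia)}{3(k+2i)}V^2 .$$

The resonant cubic terms give

$$2i(k+i)\dot V=[-a+i(1+a^2)]v_0V+[-a+i(3+a^2)]v_2\bar V .$$

Thus $\dot V=c_1|V|^2V$, with

$$\operatorname{Re}c_1=-\frac a{k^2+1}\Big[1+a^2+\frac ak+\frac{a^{-2}-2a^2-a^4}{2(k^2+4)}\Big].$$

The bracket exceeds $1+\frac49+\frac45-\frac14>\frac43$, and $k^2+1<2$. The Hopf bifurcation theorem [22] now gives the lemma. ∎

### B. A second periodic response

Consider one oscillator driven by this cycle:

$$\dot{\mathbf x}=F(\mathbf x)+K_*(\Gamma-\mathbf x),\qquad K_*=\operatorname{diag}(0,\varepsilon_1,\varepsilon_2).\tag3$$

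We choose the couplings so that the effective parameters are

$$a-\varepsilon_1=\eta^2A,\qquad c+\varepsilon_2=\langle X\rangle+\eta^2B,$$

with $A$ and $B$ bounded. The difference $(u,v,w)=\mathbf x-\Gamma$ satisfies exactly

$$\Omega u'=-v-w,\quad \Omega v'=u+\eta^2Av,\quad \Omega w'=Zu+(\tilde X-\eta^2B)w+uw.\tag4$$

The variational equation along any solution $(x,y,z)$ of Eq. (3) is

$$\Omega u'=-v-w,\quad \Omega v'=u+\eta^2Av,\quad \Omega w'=\zeta u+\kappa w,\tag5$$

where $\zeta=z$ and $\kappa=x-c-\varepsilon_2$.

**Lemma 2.** *Let $\zeta$ and $\kappa$ be smooth and $2\pi$-periodic, with*

$$\zeta=\zeta_0+\eta(\zeta_1e^{i\varphi}+\text{c.c.})+O(\eta^2),\qquad \kappa=\eta(\kappa_1e^{i\varphi}+\text{c.c.})+O(\eta^2),$$

*and $\langle\kappa\rangle=\eta^2\kappa_0+O(\eta^3)$. Suppose that $\zeta_0>-1$ and $\sqrt{1+\zeta_0}\notin\mathbb Z$. Then, up to $O(\eta^3)$, the Floquet exponents of Eq. (5) sum to $\eta^2(A+\kappa_0)$, and one of them is*

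$$\lambda=\frac{\eta^2}{1+\zeta_0}\Big[\kappa_0+A\zeta_0-\frac{2\operatorname{Re}(\bar\zeta_1\kappa_1)}{\zeta_0}\Big].\tag6$$

*Proof.* The sum is given by Liouville's formula. At $\eta=0$ the multiplier $1$ is simple, with solution $(0,-1,1)$. It continues smoothly to a solution $e^{\lambda t}(u,v,w)(\varphi)$ with $\langle w\rangle=1$.

Averaging the first two equations gives $\langle u\rangle=\eta^2A-\lambda+O(\eta^3)$. Averaging the third then gives

$$(1+\zeta_0)\lambda=\eta^2(\kappa_0+A\zeta_0)+\langle\tilde\kappa\tilde w\rangle+\langle\tilde\zeta\tilde u\rangle+O(\eta^3).$$

Up to $O(\eta^2)$, the first harmonics obey $i\hat u=-\hat v-\hat w$ and $i\hat v=\hat u$, so $\hat w=0$. The third equation becomes $\zeta_0\hat u+\eta\kappa_1=0$. Substitution yields Eq. (6). ∎

**Lemma 3.** *Fix $A$. For $\zeta_0$ near $-3/4$ and small $\eta$, there is a smooth choice*

$$B=A\zeta_0-2a/\zeta_0+O(\eta)$$

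*for which Eq. (3) has a $2\pi$-periodic solution $\mathbf x_*(\varphi)$ with $\langle z_*\rangle=\zeta_0$. It is smooth in $(\eta,\zeta_0)$, and its variational equation has*

$$\zeta_1=ia,\qquad \kappa_1=(i-a)/\zeta_0,\qquad \kappa_0=-A+2a/\zeta_0 .$$

*Proof.* Prescribe $\langle w\rangle=w_0:=\zeta_0-\langle Z\rangle$ in Eq. (4), and at first omit the mean of the third equation. At $\eta=0$ a solution is $(0,-w_0,w_0)$. The linearization there is invertible: the first two equations fix $\langle u\rangle$ and $\langle v\rangle$, and on harmonic $j\ne0$ the determinant is $ij(1+\zeta_0-j^2)\ne0$.

The implicit function theorem gives a smooth solution with $\langle u\rangle=\eta^2Aw_0$. Its oscillating part of order $\eta$ is a first harmonic, with $\hat w=0$ and $\hat u=-\eta(i-a)w_0/\zeta_0$. Since $\operatorname{Re}[\overline{ia}\,(i-a)]=a$, the omitted equation reads

$$\eta^2w_0\big[-B+A\zeta_0-2a/\zeta_0+O(\eta)\big]=0 .$$

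Divide by $\eta^2w_0$ and solve for $B$. The coefficients follow from $\zeta=Z+w$, $\kappa=\tilde X-\eta^2B+u$ and $w_0=\zeta_0-1+O(\eta^2)$. ∎

### C. Reduction to the Shimizu–Morioka system

For $\xi=(P,Q,R)$, let

$$g(\xi)=(Q,\ P-\beta Q-PR,\ -\alpha R+P^2).$$

**Proposition 1.** *Let $\alpha,\beta>0$, let $\mathcal B\subset\mathbb R^3$ be a closed ball, and put*

$$\rho=\frac{8a}{3(\alpha+\beta)},\qquad A=\frac{\rho\alpha}7-\frac{32a}9 .\tag7$$

*For small $\eta>0$ there are a value $B=-3A/4+8a/3+O(\eta)$ and a smooth $4\pi$-periodic family of embeddings $S(\varphi,\cdot):\mathcal B\to\mathbb R^3$, with $S=(a,\frac34,-\frac34)+O(\eta)$, such that the following holds. In the variables $\mathbf x=S(\varphi,\xi)$ and $\tau=\rho\eta^2\varphi$, Eq. (3) becomes*

$$d\xi/d\tau=g(\xi)+O(\eta).$$

*The error is bounded in $C^1(\mathcal B)$, uniformly in time.*

*Proof.* Take $\zeta_0=-\frac34+\eta s$ in Lemma 3, with $s$ chosen below. The deviation from $\mathbf x_*$ obeys Eq. (5) with $uw$ added to the third equation. By Lemma 2, up to $O(\eta^3)$, one exponent is

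$$-\eta^2(7A+224a/9)=-\rho\alpha\eta^2 .$$

The three exponents sum to $-8a\eta^2/3$, so the other two sum to $-\rho\beta\eta^2$.

*Linear terms.* At $\eta=0$ the general solution of Eq. (5) is

$$u=\tfrac i2Ve^{i\varphi/2}+\text{c.c.},\quad v=(Ve^{i\varphi/2}+\text{c.c.})-W,\quad w=-\tfrac34(Ve^{i\varphi/2}+\text{c.c.})+W,\tag8$$

with $(V,W)\in\mathbb C\times\mathbb R$. The multipliers are $(-1,-1,1)$. A term $f$ added to the third equation produces

$$V'=2fe^{-i\varphi/2},\qquad W'=4f.\tag9$$

Floquet theory extends Eq. (8) to a real matrix $\Phi(\varphi)$, smooth in $(\eta,s)$, with $\Phi(\varphi+2\pi)=\Phi(\varphi)\operatorname{diag}(-1,-1,1)$. In these coordinates the linear part is

$$V'=\eta MV,\qquad W'=\big(-\rho\alpha\eta^2+O(\eta^3)\big)W .$$

Here $M$ is a constant real-linear map of $\mathbb C$ with $\operatorname{tr}M=-\rho\beta\eta+O(\eta^2)$. Averaging Eq. (9) over the terms of order $\eta$ shows that, at $\eta=0$,

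$$MV=isV+H\bar V,\qquad H=-i\zeta_1-\tfrac32\kappa_1=2i-a .$$

Hence $\det M=s^2-|H|^2+O(\eta)$. By the implicit function theorem we can choose $s=|H|+O(\eta)$ so that $\det M=-\rho^2\eta^2$.

Choose $V_*$ with $V_*^2=iH/|H|$, and put

$$V_2=-iV_*/(2|H|),\qquad V_1=(M-\operatorname{tr}M)V_2 .$$

At $\eta=0$ we have $MV_*=0$ and $MV_2=V_*$, so $V_1=V_*+O(\eta)$. By the Cayley–Hamilton theorem, $MV_1=\rho^2\eta^2V_2$. With $V=q_1V_1+q_2V_2$ and $W=q_3$, the full equations are

$$
\begin{aligned}
q_1'&=\eta q_2+G^1,\\
q_2'&=\rho^2\eta^3q_1-\big(\rho\beta\eta^2+O(\eta^3)\big)q_2+G^2,\\
q_3'&=-\big(\rho\alpha\eta^2+O(\eta^3)\big)q_3+G^3 .
\end{aligned}
$$

The forms $G^l=\sum_{j\le m}G^l_{jm}(\varphi)q_jq_m$ are the components of $\Omega^{-1}\Phi^{-1}(0,0,uw)^{\mathsf T}$.

*Quadratic terms.* We need the following means, taken over the period $4\pi$.

(a) The coefficients $G^1_{11}$, $G^2_{11}$, $G^2_{12}$ and $G^3_{13}$ change sign under $\varphi\mapsto\varphi+2\pi$. Their means vanish exactly.

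(b) At $\eta=0$, the part of $uw$ that is bilinear in $V$ and $W$ is $Wu$. By Eq. (9) it averages to $V'=iWV$. Since $iV_*=-2|H|V_2$, we get $\langle G^2_{13}\rangle=-2|H|+O(\eta)$.

(c) At $\eta=0$ and $W=0$, we have $u=v'$ and $w=-(v''+v)$. Therefore

$$uw=-\tfrac12(v'^2+v^2)' ,\tag{10}$$

and $\langle G^3_{12}\rangle=O(\eta)$.

(d) We need $\langle G^3_{11}\rangle$ to first order. The column $(u,v,w)=\Phi(V_1,0)$ solves Eq. (5) up to $O(\eta^3)$, so Eq. (10) holds for it up to $O(\eta^2)$. Let $\psi$ be the last row of $\Phi^{-1}$. It is $2\pi$-periodic and equals $(0,3,4)$ at $\eta=0$. Up to $O(\eta^2)$ it solves the adjoint equation, which gives $\psi_2''+\psi_2=-\zeta\psi_3$. The left side has no first harmonic, so

$$\hat\psi_3=-4\eta\zeta_1/\zeta_0+O(\eta^2)=\tfrac{16}3ia\eta+O(\eta^2).$$

At $\eta=0$, $v'^2+v^2$ is a constant plus $\frac34(V_*^2e^{i\varphi}+\text{c.c.})$. Integrating by parts and using $\operatorname{Re}V_*^2=-2/|H|$, we find, up to $O(\eta^2)$,

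$$\langle G^3_{11}\rangle=\tfrac12\langle\psi_3'(v'^2+v^2)\rangle=-4a\eta\operatorname{Re}V_*^2=\frac{8a\eta}{|H|}.$$

*Rescaling.* Put

$$q_1=\eta^2\sqrt{\frac{\rho^3}{16a}}\,P,\qquad q_2=\eta^3\rho\sqrt{\frac{\rho^3}{16a}}\,Q,\qquad q_3=\frac{\eta^3\rho^2}{2|H|}\,R .$$

Every quadratic coefficient not listed in (a)–(d) contributes $O(\eta^3)$ to $\xi'$. We obtain

$$\xi'=\eta f_1(\varphi)P^2+\eta^2[\rho g(\xi)+f_2(\varphi,\xi)]+O(\eta^3).$$

Here $f_1$ and $f_2$ are bounded and have zero mean in $\varphi$, $f_2$ is polynomial in $\xi$, and the first component of $f_1$ is zero.

Let $F_1,F_2$ be periodic primitives of $f_1,f_2$ in $\varphi$. Substitute $\xi+\eta F_1P^2+\eta^2F_2$ for $\xi$. This changes $P$ only by $O(\eta^2)$, and $P'=O(\eta^2)$. Hence it removes $f_1$ and $f_2$ and creates only terms of order $\eta^3$. The result is $\xi'=\rho\eta^2g(\xi)+O(\eta^3)$ in $C^1$. The composition of these coordinate changes is $S$. ∎

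## III. Basin of attraction and Lyapunov exponents

Capiński, Turaev and Zgliczyński [18] proved that $g$ has a Lorenz attractor for an open set of parameters adjoining a point $(\alpha,\beta)\approx(0.606,1.045)$. Fix such parameters, so that $\alpha<\beta$, and put $\gamma=(\alpha+\beta)/2>\alpha$.

We use only the following content of their result (see also Sec. 2 of Ref. [23]). The flow $g^\tau$ has a compact asymptotically stable invariant set $\Lambda$. Over $\Lambda$ there is a continuous invariant dominated splitting $E^s\oplus E^c$, with dimensions $1$ and $2$. Vectors in $E^s$ contract uniformly, and areas in $E^c$ expand uniformly.

Write the area expansion as

$$J_\tau(p)=\big|\det Dg^\tau(p)|_{E^c}\big|=\exp\int_0^\tau\omega(g^{\tau'}p)\,d\tau',$$

with $\omega$ continuous. Choose $\chi>0$ such that $J_\tau\ge e^{2\chi\tau}$ on $\Lambda$ for all large $\tau$. Let $\mathcal B$ be a closed ball containing $\Lambda$ in its interior.

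**Lemma 4.** *Every invariant probability measure $\mu$ on $\Lambda$ has entropy $h(\mu)\le\int\omega\,d\mu$, and $\int\omega\,d\mu\ge2\chi$. For every large $T_0$ there is $m_0>0$ such that, on $\Lambda$,*

$$\|(Dg^{T_0}|_{E^c})^{-1}\|\le1/m_0,\qquad \|Dg^{T_0}|_{E^s}\|\le m_0/4,\qquad e^{-\gamma T_0}\le m_0/4 .$$

*Proof.* It suffices to consider ergodic $\mu$. The bound $\int\omega\,d\mu\ge2\chi$ is immediate. If $\mu$ is not carried by an equilibrium, one exponent is zero. The exponents in $E^c$ are then $0$ and $\int\omega\,d\mu$, and Ruelle's inequality [24] bounds the entropy. At an equilibrium the entropy is zero.

At the origin one eigenvalue is positive and another is $-\alpha$, so both exponents in $E^c$ are at least $-\alpha$. The other equilibria have characteristic polynomial $s^3+(\alpha+\beta)s^2+\alpha\beta s+2\alpha$, which has no positive root. If they lie in $\Lambda$, then $E^c$ carries a complex pair with positive real part.

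Thus all exponents in $E^c$ are at least $-\alpha$. Since $\operatorname{div}g=-2\gamma$, the exponent in $E^s$ is below $-2\gamma$. Bounds on exponents that hold for all ergodic measures hold uniformly at large times, with arbitrarily small loss [25]. Take $m_0=e^{-\alpha'T_0}$ with $\alpha<\alpha'<\gamma$. ∎

Now consider $n$ copies of this flow, interacting with each other and with contracting variables $\sigma$:

$$\frac{d\xi_i}{d\tau}=g(\xi_i)+r_i(\tau,\boldsymbol\xi,\sigma),\qquad \frac{d\sigma}{d\tau}=\mathsf L\sigma+r_0(\tau,\boldsymbol\xi,\sigma).\tag{11}$$

The variable $\sigma$ lies in any finite-dimensional normed space in which $\|e^{\mathsf L\tau}\|\le e^{-\gamma\tau}$ for $\tau\ge0$. We use the maximum norm over the $\xi_i$ and $\sigma$. Assume that $r=(r_0,\dots,r_n)$ and its derivative in $(\boldsymbol\xi,\sigma)$ have norm at most $\epsilon$ on $\mathcal B^n\times\{\|\sigma\|\le1\}$.

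**Proposition 2.** *For each $\vartheta\in(0,1)$ there are a neighborhood $U$ of $\Lambda$ and $\delta,\epsilon>0$, independent of $n$ and of the space of $\sigma$, such that:*

*(a) $\mathcal V=U^n\times\{\|\sigma\|<1\}$ is a trapping region.*

*(b) Along every solution in $\mathcal V$, some $2n$-dimensional tangent volume grows at an exponential rate of at least $\chi n$.*

*(c) For almost every initial point in $\mathcal V$ and every family $\mathcal M$ of disjoint pairs, the upper time average of $\#\{\{i,j\}\in\mathcal M:|\xi_i-\xi_j|\le\delta\}$ is at most $\vartheta n$.*

*Proof.* Put $\theta=\chi\vartheta/3$.

*Step 1: pressure.* The topological pressure of a continuous function $f$ is $\Pr(f)=\sup_\mu[h(\mu)+\int f\,d\mu]$ [20]. Lemma 4 gives $\Pr(-\omega)\le0$.

Let $\phi$ be continuous and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For the product flow on $\Lambda\times\Lambda$, define

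$$\Psi_\delta(p,p')=-\omega(p)-\omega(p')+\chi\,\phi(|p-p'|/\delta).$$

The entropy of an invariant measure on the product is at most the sum of the entropies of its marginals. On the invariant diagonal $\Delta$ it equals the entropy of one marginal. Splitting $\mu$ into its parts on and off $\Delta$, Lemma 4 gives

$$h(\mu)-\int[\omega(p)+\omega(p')]\,d\mu\le-2\chi\,\mu(\Delta).$$

Take nearly maximizing measures for $\Psi_\delta$ as $\delta\to0$, and let $\mu$ be a weak limit. Entropy is upper semicontinuous for $C^\infty$ systems [26], and $\phi(|p-p'|/\delta)$ decreases to the indicator of $\Delta$. Therefore

$$\lim_{\delta\to0}\Pr(\Psi_\delta)\le-2\chi\mu(\Delta)+\chi\mu(\Delta)\le0 .$$

Fix $\delta$ with $\Pr(\Psi_\delta)\le\theta$.

*Step 2: volume of a tube.* Fix $T_0$ and $m_0$ as in Lemma 4, with $J_{T_0}\ge e^{2\chi T_0}$. For a small $d>0$, a *reference sequence* consists of points $p_i^m\in\Lambda$, $0\le m\le m_1$, with $|g^{T_0}p_i^m-p_i^{m+1}|\le2d$. Its *tube* is the set of initial points in $\mathcal V$ with $|\xi_i(mT_0)-p_i^m|\le d$ for all $i$ and $m$.

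At step $m$, split a vector as $(\mathsf c,\mathsf s)$. Here $\mathsf c$ collects the components in the spaces $E^c(p_i^m)$, while $\mathsf s$ collects the components in $E^s(p_i^m)$ together with $\sigma$. Use maximum norms on both parts.

Consider the convex set $\{|\xi_i-p_i^m|\le d,\ \|\sigma\|\le1\}$. On it, the derivative of the map from time $mT_0$ to $(m+1)T_0$ has the form $\operatorname{diag}(\mathsf A,\mathsf D)+\mathsf E$, where

$$\|\mathsf A^{-1}\|\le\frac1{m_0},\quad|\det\mathsf A|=\prod_iJ_{T_0}(p_i^m),\quad\|\mathsf D\|\le\frac{m_0}4,\quad\|\mathsf E\|\le\epsilon' .$$

To obtain $\mathsf A$ and $\mathsf D$, identify the bundles at $g^{T_0}p_i^m$ and $p_i^{m+1}$ by isometries close to the identity. Continuity of the splitting and Gronwall's inequality show that $\epsilon'\to0$ as $d,\epsilon\to0$. The convergence is uniform in $n$ because all norms are maximum norms. Fix $d\le\delta/2$, and take $d$ and $\epsilon$ so small that

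$$\epsilon'\le m_0/4,\qquad(1-\epsilon'/m_0)^2\ge e^{-\theta T_0}.$$

A vector with $\|\mathsf s\|\le\|\mathsf c\|$ is mapped to one with $\|\mathsf c_{\rm new}\|\ge\frac34m_0\|\mathsf c\|$ and $\|\mathsf s_{\rm new}\|\le\frac12m_0\|\mathsf c\|$. So this cone is invariant, and $\mathsf c$ cannot become zero. The same holds for the difference of two orbits in the tube, by averaging the derivative along the segment joining them.

On a $2n$-plane in the cone, the induced map of $\mathsf c$ is $\mathsf A(1+\mathsf E')$ with $\|\mathsf E'\|\le\epsilon'/m_0$. Every eigenvalue of $1+\mathsf E'$ has modulus at least $1-\epsilon'/m_0$. The Jacobian is therefore at least

$$e^{-\theta nT_0}\prod_iJ_{T_0}(p_i^m).\tag{12}$$

Slice the tube by the planes $\mathsf s=\text{const}$ at step $0$. On each slice, the map to the $\mathsf c$-coordinate at step $m_1$ is injective and has uniformly bounded image. Equation (12) and Fubini's theorem give

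$$\operatorname{Leb}(\text{tube})\le C\,e^{\theta nm_1T_0}\prod_{m<m_1}\prod_iJ_{T_0}(p_i^m)^{-1}.\tag{13}$$

The constant $C$ may depend on the dimensions, but not on the sequence or its length.

*Step 3: counting tubes.* By the definition of pressure through spanning sets, there are a multiple $T$ of $T_0$ and finite $(T,d/2)$-spanning sets $\mathcal E_1\subset\Lambda$ and $\mathcal E_2\subset\Lambda\times\Lambda$ with

$$\sum_{\mathcal E_1}e^{-\int_0^T\omega}\le e^{\theta T},\qquad\sum_{\mathcal E_2}e^{\int_0^T\Psi_\delta}\le e^{2\theta T}.\tag{14}$$

The integrals are taken along the orbits of the points in these sets.

Let $U$ be a small sublevel set of a smooth Lyapunov function for $\Lambda$ [27]. For small $\epsilon$ the vector field points strictly inward on $\partial U$ and on $\|\sigma\|=1$, which proves (a). Take $U$, and then $\epsilon$, so small that on every time interval of length $T$ each $\xi_i$ stays within $d/2$ of an orbit in $\Lambda$.

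Fix $\mathcal M$. On each interval $[lT,(l+1)T]$, every pair in $\mathcal M$ stays within $d$ of the orbit of a point of $\mathcal E_2$. Every unpaired unit stays within $d$ of the orbit of a point of $\mathcal E_1$. These choices form a *code* and define a reference sequence. Every solution thus lies in a tube, so Eq. (12) gives the growth rate $(2\chi-\theta)n\ge\chi n$. This proves (b).

When $|\xi_i-\xi_j|\le\delta$, the corresponding reference points are within $2\delta$, so $\phi=1$ there. Let $\mathcal Z_l$ be the set of initial points for which the count in (c), integrated over $[0,lT]$, is at least $\vartheta nlT$. For the code of any such point,

$$1\le\exp\Big(\chi\int_0^{lT}\sum_{\mathcal M}\phi\ d\tau-\chi\vartheta nlT\Big).$$

Multiply Eq. (13) by the right side, sum over codes, and apply Eq. (14). This gives

$$\operatorname{Leb}(\mathcal Z_l)\le Ce^{(2\theta-\chi\vartheta)nlT}=Ce^{-\theta nlT}.$$

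The Borel–Cantelli lemma proves (c), since there are only finitely many families $\mathcal M$. ∎

## IV. Stability of the chimera states: the Master Stability Function

The MSF of the cycle $\Gamma$ is the largest Floquet exponent of Eq. (5) with $\zeta=Z$ and $\kappa=\tilde X-\eta^2B$. In Lemma 2 this means

$$\zeta_0=1,\qquad\zeta_1=ia,\qquad\kappa_1=i-a,\qquad\kappa_0=-B .$$

At $\eta=0$ the multipliers are $1$ and $e^{\pm2\pi i\sqrt2}$, so the last two remain a complex conjugate pair. Up to $O(\eta^3)$, the real exponent is $\eta^2(A-B-2a)/2$, and all three sum to $\eta^2(A-B)$. With the values of $A$ and $B$ from Proposition 1, the real parts are

$$\eta^2\Big(\frac{\rho\alpha}8-\frac{49a}9\Big)\qquad\text{and}\qquad\eta^2\Big(\frac{\rho\alpha}{16}-\frac{31a}{18}\Big)\ \text{(twice)},\tag{15}$$

again up to $O(\eta^3)$.

Since $\alpha<\beta$, Eq. (7) gives $\rho\alpha<4a/3$. Both coefficients in Eq. (15) are then less than $-4a/3=-\rho\gamma$. Lemma 1 gives the same bound for the exponents of the uncoupled cycle. Hence, for small $\eta$, all five exponents have real part less than $-\gamma$ in the time $\tau$.

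**Proof of the Theorem.** Take $U,\delta,\epsilon$ from Proposition 2, with $\vartheta/2$ in place of $\vartheta$. Fix $\eta$ so small that the bounds above hold and the error in Proposition 1 is less than $\epsilon/2$. This fixes a reference parameter point, with Rössler field $F_*$ and coupling $K_*$. The point tends to the one in the Theorem as $\eta\to0$.

Let $\nu>0$ be small. Let $\mathcal O$ be the ball of radius $\nu^2$ about the reference point, and put $p_0=\nu^2$. Since $1\le n\le\nu^2N$, we have $K=K_*+O(\nu^2)$. The constants below may depend on $\eta$, but not on $N$ or $I$.

Let $\mathbf m$ be the mean of the oscillators outside $I$, and put $\mathbf d_j=\mathbf x_j-\mathbf m$ for $j\notin I$. Introduce coordinates by

$$\mathbf m=\Gamma(\varphi)+\nu\Phi_\parallel(\varphi)\sigma_0,\qquad \mathbf d_j=\nu\Phi_\perp(\varphi)\sigma_j,\qquad \mathbf x_i=S(\varphi,\xi_i)\quad(i\in I).$$

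Here $\varphi\in\mathbb R/4\pi\mathbb Z$, $\sigma_0\in\mathbb R^2$ and $\sum_{j\notin I}\sigma_j=0$. The matrix $\Phi_\parallel$ is a real periodic Floquet frame for the two stable directions of $\Gamma$. The matrix $\Phi_\perp$ is such a frame for the MSF equation. For small $\nu$ the coordinate map is a local diffeomorphism.

The field $F$ is quadratic, and $\bar{\mathbf x}-\mathbf m=\frac1N\sum_{i\in I}(\mathbf x_i-\mathbf m)=O(\nu^2)$. For $\xi_i\in\mathcal B$ and bounded $\sigma_0,\sigma_j$, Eq. (1) therefore gives

$$
\begin{aligned}
\dot{\mathbf m}&=F_*(\mathbf m)+O(\nu^2),\\
\dot{\mathbf d}_j&=[DF_*(\Gamma)-K_*]\mathbf d_j+O(\nu^2),\\
\dot{\mathbf x}_i&=F_*(\mathbf x_i)+K_*(\Gamma-\mathbf x_i)+O(\nu).
\end{aligned}
$$

Each remainder depends smoothly on $\varphi$, $\sigma_0$, the variables of one unit, and averages of smooth one-unit functions. The bounds thus hold also for first derivatives in the maximum norm, uniformly in $N$.

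In particular $\dot\varphi=\Omega+O(\nu)$, so we may use $\tau=\rho\eta^2\varphi$ as time. The network then has the form (11), with $\sigma=(\sigma_0,(\sigma_j)_{j\notin I})$ and remainder at most $\epsilon/2+O(\nu)$. The matrix $\mathsf L$ is block diagonal, with one Floquet block for $\sigma_0$ and identical blocks for the $\sigma_j$. Adapted norms on these blocks give $\|e^{\mathsf L\tau}\|\le e^{-\gamma\tau}$.

For small $\nu$, Proposition 2 applies at every initial phase. Define $\mathcal U_I$ as the image of $(\mathbb R/4\pi\mathbb Z)\times\mathcal V$. It is a bounded open trapping region.

(i) We have $z_j=1+O(\eta)+O(\nu)$ for $j\notin I$, and $z_i=-\frac34+O(\eta)$ for $i\in I$.

(ii) Because $F$ is quadratic, $\mathbf x_j-\mathbf x_l$ solves exactly the linear equation with matrix $DF(\frac12(\mathbf x_j+\mathbf x_l))-K$. In the time $\varphi$, this equation and Eq. (2) for oscillator $j$ are $O(\nu)$ perturbations of the exponentially stable MSF equation. Both decay at a uniform rate.

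(iii) Regard $\bar{\mathbf x}(t)$ and $\varphi(t)$ as given functions. In the coordinates $S$, the equation $\dot{\mathbf x}=F(\mathbf x)+K(\bar{\mathbf x}(t)-\mathbf x)$ has the form (11), with $n=1$ and no $\sigma$. Its variational equation along $\mathbf x_i$ is Eq. (2). By Proposition 2(b), some area grows at a rate of at least $\chi$ in the time $\tau$. Some vector therefore grows at a rate of at least $\chi/2$.

Now apply Proposition 2(b) to the whole network. Changing back to the time $t$ affects tangent vectors only along the flow direction and rescales rates by a bounded factor. So the $2n$ largest exponents of any ergodic measure sum to at least a positive constant times $n$. Each exponent is at most $\sup\|DF\|+2\|K\|$, which is bounded independently of $N$. The number of positive exponents is thus at least a positive constant times $n$. Take $\gamma_0$ to be the smallest of the constants obtained in (ii) and (iii).

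(iv) The maps $S(\varphi,\cdot)$ are uniformly bi-Lipschitz. Choose $\delta_0$ so that $|\mathbf x_i-\mathbf x_j|\le\delta_0$ implies $|\xi_i-\xi_j|\le\delta$. For small $\nu$, the ratio of the largest to the smallest value of $d\tau/dt$ is less than $2$. Proposition 2(c), together with Fubini's theorem in the initial phase, gives (iv). ∎

The opposite signs anticipated in Ref. [8] do occur, but here they belong to the two attractors of the *driven* oscillator. The chaotic one has no counterpart in the uncoupled system. To see this, note that for $a,b,c>0$ an uncoupled oscillator with $z<0$ satisfies

$$\frac d{dt}\big(\ln|z|-y-ax\big)=\frac bz+az-c<-c .$$

The plane $z=0$ can be crossed only upward. Any orbit through a point with $z\le0$ therefore stays in $z<0$ at earlier times, and by this inequality it is unbounded in the past. Every compact invariant set of the uncoupled oscillator thus lies in $z>0$, whereas the incoherent group stays in $z<-1/2$.

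## V. Summary

We have proved that Rössler oscillators with all-to-all linear coupling in $y$ and $z$ have permanent, extensively chaotic chimera states. They exist on one open parameter set for all large $N$, and they have open basins. The coherent group synchronizes on every orbit in the trapping region. The other group has positive conditional exponents on every such orbit and almost surely does not collapse into a few clusters. This replaces numerical evidence at a fixed network size by a theorem that is uniform in size and valid for all time.

The result has the following limits.

- It does not cover the values $a=b=0.1$, $c=9$ simulated in Ref. [8]. Our units have a stable limit cycle, and $\varepsilon_2<0$.
- The set $\mathcal O$, the fraction $p_0$ and the spread $O(\eta^2)$ of the incoherent group are small. We have not estimated them numerically.
- When $n\ge1/\vartheta$, part (iv) allows an exceptional fraction $3\vartheta$ of the incoherent group to have synchronized partners. We do not know whether this can happen.
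- Complete synchrony is also stable, by Eq. (15). These states are therefore not strong chimeras in the sense of Ref. [13].
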